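\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}

\begin{document}
\title{Sharp bounds for unions of two intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s and Hajnal asked for the largest union of two intersecting families of $k$-subsets of $[n]$. Naserasr and Wang recently conjectured an exact answer. We prove their bound, for all $n>2k$, for two classes of pairs of families. Both classes contain the conjectured optimum. The conjecture for unrestricted pairs remains open. Our main tool is a simultaneous form of the Complete Intersection Theorem, for families with different set sizes and different intersection parameters.
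\end{abstract}
\maketitle

\section{Introduction}

How many $k$-subsets of $[n]$ can be covered by two intersecting families? For one family, the answer is classical.

\begin{thm}[Erd\H{o}s, Ko, and Rado \cite{EKR}]\label{thm:EKR}
If $n\ge 2k$, then an intersecting family of $k$-subsets of $[n]$ has at most $\binom{n-1}{k-1}$ members.
\end{thm}

The bound is attained by a \emph{star}, the family of all $k$-sets through one point. The question for several families goes back to Erd\H{o}s and Hajnal; see \cite{NW} for its history. Frankl and F\"uredi \cite{FF} proved that two stars are optimal when $n>(3+\sqrt5)k/2$, and found better examples for $n$ close to $2k$. Ellis and Lifshitz \cite{EL} extended the optimality of two stars to $n\ge 2k+Ck^{2/3}$. At the other end of the range, Naserasr and Wang \cite{NW} solved the case $n=2k+1$. They also proposed the following construction for general $n$.

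Throughout the paper, $n=2k+s$ with $s\ge1$. The \emph{majority} on a set $A$ is the family of $k$-sets that contain more than half of $A$. Fix $0\le a<k$ and let $A=[2a+1]$. Let $\cR$ be the majority on $A$. Let $\cB$ consist of the $k$-sets outside $\cR$ that contain $n$, together with the $k$-sets having at most $a-s$ points in $A$. If $n$ has weight $s+1$, the points of $A$ have weight $0$, and all other points have weight $1$, then every member of $\cB$ carries more than half of the total weight. So both families are intersecting. The number of \emph{uncovered} $k$-sets, those in neither family, is
\[
H_a=\sum_{i=0}^{s-1}\binom{2a+1}{a-i}\binom{2(k-a)+s-2}{k-a+i}.
\]
The choice $a=0$ gives a union of two stars. Put $H(n,k)=\min_{0\le a<k}H_a$.

\begin{conjecture}[{Naserasr and Wang \cite[Conjecture 4]{NW}}]\label{conj}
Any two intersecting families $\cR,\cB\subseteq\binom{[n]}{k}$ satisfy
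\begin{equation}\label{eq:main}
|\cR\cup\cB|\le\binom nk-H(n,k).
\end{equation}
\end{conjecture}

We do not settle Conjecture~\ref{conj} in full. We prove \eqref{eq:main} for all values of the parameters, but under either of two structural hypotheses. In particular, our results apply between $n=2k+1$ and the range of \cite{EL}.

A family is \emph{$t$-intersecting} if any two of its members, equal or not, share at least $t$ points. Our first theorem concerns unions that contain a star.

\begin{thm}\label{thm:star}
Let $\cR,\cB\subseteq\binom{[n]}k$ be intersecting families whose union contains the star at a point $y$. Suppose that the members of $\cR$ avoiding $y$ are $t$-intersecting and that the members of $\cB$ avoiding $y$ are $t'$-intersecting, where $t,t'\ge1$ and $t+t'\ge s+3$. Then \eqref{eq:main} holds.
\end{thm}

The construction above satisfies these hypotheses with $y=n$, $t=1$ and $t'=s+2$, so the bound is sharp. Neither family is assumed to be given by weights, or to depend on only part of the ground set.

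Our second theorem fixes the shape of one family and leaves the other free. The same construction shows that it is sharp.

\begin{thm}\label{thm:majority}
If $\cR$ is contained in the majority on a set of odd size, then \eqref{eq:main} holds for every intersecting family $\cB\subseteq\binom{[n]}k$.
\end{thm}

The substance of Theorem~\ref{thm:star} lies in our third theorem. For $0\le b\le N$ with $b\equiv t\pmod 2$, consider the \emph{Frankl family}
\[
\mathcal A_b(k,t)=\Big\{F\in\tbinom{[N]}k:\ |F\cap[b]|\ge\tfrac{b+t}2\Big\}.
\]

\begin{thm}\label{thm:sim}
Let $t_1,\dots,t_m$ be positive integers of the same parity, and let $\cF_i\subseteq\binom{[N]}{k_i}$, where $N\ge1$ and $N>2k_i-t_i$. Suppose that
\[
|F\cap F'|\ge\frac{t_i+t_j}{2}\qquad\text{for all }F\in\cF_i,\ F'\in\cF_j
\]
and all $i,j$, including $i=j$. Then there is a probability vector $(\lambda_b)$, indexed by $0\le b\le N$ with $b\equiv t_1\pmod 2$, such that
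\[
|\cF_i|\le\sum_b\lambda_b\,|\mathcal A_b(k_i,t_i)|\qquad\text{for every }i.
\]
\end{thm}

For $m=1$ this is the bound in the Complete Intersection Theorem of Ahlswede and Khachatrian \cite{AK}, which our proof does not use. Weighted versions with a single value of $t$ have been studied extensively, for instance by Bey and Engel \cite{BE}. What we need is that one vector $\lambda$ serves for different values of $t_i$. The two families in our application prefer different values of $b$, and bounding them separately does not give \eqref{eq:main}.

\subsection{Main strategy}
We shift the families and encode their members as lattice walks, following Frankl \cite{Fr}. We then classify the walks by their first and last zeros. Classification by the last zero was used by Naserasr and Wang \cite{NW} for $n=2k+1$.

This assigns a density to each interval of time. A coupling argument shows that the densities of non-overlapping intervals sum to at most $1/2$. All of the densities are therefore controlled by a single measure on the time axis, and this measure is $\lambda$.

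\subsection{Applications}
Theorem~\ref{thm:star} has a special case with a simpler hypothesis.

\begin{cor}\label{cor:simple}
Let $k\ge2$. Suppose that the union of the intersecting families $\cR,\cB\subseteq\binom{[n]}k$ contains the star at $y$, and that no two members of $\cR$ meet only in $y$. Then \eqref{eq:main} holds.
\end{cor}

For fixed $b$, the families $\mathcal A_b(k_i,t_i)$ satisfy the hypothesis of Theorem~\ref{thm:sim}. The theorem therefore solves every weighted version of that problem.

\begin{cor}\label{cor:weighted}
For any $w_1,\dots,w_m\ge0$, the maximum of $\sum_iw_i|\cF_i|$ over families as in Theorem~\ref{thm:sim} equals $\max_b\sum_iw_i|\mathcal A_b(k_i,t_i)|$.
\end{cor}

\subsection*{Organization}
Section~\ref{sec:back} collects facts on shifting and walks. Section~\ref{sec:sim} proves Theorem~\ref{thm:sim}. Section~\ref{sec:star} proves Theorem~\ref{thm:star} and Corollary~\ref{cor:simple}, and Section~\ref{sec:maj} proves Theorem~\ref{thm:majority}.

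\section{Background}\label{sec:back}

\subsection{Shifting}
A family is \emph{shifted} if it is closed under replacing an element of a member by a smaller element outside that member. Two families are \emph{cross $t$-intersecting} if every member of one shares at least $t$ points with every member of the other.

We use the following standard fact \cite{Fr}. Applying the usual shifting operations simultaneously to finitely many uniform families eventually makes all of them shifted. This preserves their cardinalities, their set sizes, and every cross $t$-intersection property, including that of a family with itself. The next lemma is also due to Frankl \cite{Fr}.

\begin{lem}\label{lem:prefix}
Let $\cF,\cF'\subseteq2^{[N]}$ be shifted and cross $t$-intersecting, where $t\ge1$. For any $F\in\cF$ and $F'\in\cF'$, there is $u\in[N]$ with
\[
|F\cap[u]|+|F'\cap[u]|\ge u+t.
\]
\end{lem}

\begin{proof}
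Choose a counterexample minimizing $|F\cap F'|$, and write $\sigma(u)=|F\cap[u]|+|F'\cap[u]|-u$. Let $u$ be the $t$th smallest element of $F\cap F'$. Since $\sigma(u)<t$, some $i<u$ lies in neither set. Take the largest such $i$.

For $i\le v<u$ we have $\sigma(v)\le\sigma(u)-1\le t-2$. Replacing $u$ by $i$ in $F$ raises these values by one and leaves the others unchanged. This gives a counterexample with smaller intersection.
\end{proof}

\subsection{Walks and couplings}
A \emph{walk} is an integer-valued function on an interval of integers whose consecutive values differ by $1$. A \emph{bridge} is a walk that vanishes at both endpoints. If two walks have the same parity at each time, then their pointwise maximum and minimum are again walks.

We need two results on finite posets. The four functions theorem \cite{AD} concerns nonnegative functions $\alpha,\beta,\gamma,\delta$ on a finite distributive lattice. If $\alpha(x)\beta(y)\le\gamma(x\vee y)\delta(x\wedge y)$ for all elements $x,y$, then $\alpha(X)\beta(Y)\le\gamma(X\vee Y)\delta(X\wedge Y)$ for all subsets $X,Y$. Strassen's theorem \cite{St} says that if probability measures $\nu,\mu$ satisfy $\nu(Y)\le\mu(Y)$ for every up-set $Y$, then they have a coupling in which the $\nu$-sample always lies below the $\mu$-sample.

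\begin{lem}\label{lem:couple}
Let $p-q$ be positive and even, and let $Z$ be a uniform bridge on $[q,p]$. Let $P$ be uniform among the walks on $[q,p]$ that have prescribed nonnegative even values at $q$ and $p$ and are positive at all interior times. Assume that such walks exist. Then $Z$ and $P$ can be coupled so that $|Z|\le P$ pointwise.
\end{lem}

\begin{proof}
Let $L$ be the distributive lattice of nonnegative walks on $[q,p]$ whose endpoint values are even and at most the prescribed ones. Let $\mu$ and $\nu$ be the laws of $P$ and $|Z|$ on $L$. For a nonnegative bridge $Q$ with $z$ zeros, $\nu(Q)$ is proportional to $2^{z-1}$, since each excursion may take either sign.

Suppose that $\mu(P')>0$ and $\nu(Q)>0$. Then $P'\vee Q$ is in the support of $\mu$, while $P'\wedge Q$ is a nonnegative bridge with the same zeros as $Q$. Thus
\[
\mu(P')\nu(Q)=\mu(P'\vee Q)\,\nu(P'\wedge Q).
\]
The four functions theorem, with $X=L$, now gives $\nu(Y)\le\mu(Y)$ for every up-set $Y$. Couple $|Z|$ and $P$ by Strassen's theorem, and then sample $Z$ given $|Z|$.
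\end{proof}

\section{A simultaneous intersection theorem}\label{sec:sim}

In this section we prove Theorem~\ref{thm:sim}.

\subsection{Reduction to walks}
We may assume that every $\cF_i$ is shifted. Encode $F\in\binom{[N]}{k_i}$ by the walk
\[
W(u)=2|F\cap[u]|-u-(t_i-1),\qquad 0\le u\le N.
\]
Let $\Omega_i$ be the set of all these walks, and let $\cW_i\subseteq\Omega_i$ correspond to $\cF_i$. Thus $\Omega_i$ consists of all walks from $1-t_i$ to $2k_i-N-t_i+1$. Both endpoint values are at most $0$.

Call a time \emph{even} if it is congruent to $t_1-1$ modulo $2$, and \emph{odd} otherwise. All our walks have even values at even times and odd values at odd times. For an odd time $b$, the family $\mathcal A_b(k_i,t_i)$ corresponds to the walks in $\Omega_i$ with $W(b)>0$.

Lemma~\ref{lem:prefix}, applied with $t=(t_i+t_j)/2$, gives
\begin{equation}\label{eq:pos}
\max_u\big(W(u)+W'(u)\big)>0\qquad\text{for all }W\in\cW_i,\ W'\in\cW_j.
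\end{equation}
In particular, every walk in $\cW_i$ is positive somewhere. It therefore has a first zero $q$ and a last zero $p$, and these are even times with $q<p$.

For even times $q<p$, let $\Omega_i(q,p)$ be the set of walks in $\Omega_i$ with first zero $q$ and last zero $p$. Such a walk is negative outside $[q,p]$, and on $[q,p]$ it is an arbitrary bridge. Define
\[
\theta(q,p)=\max_i\frac{2\,|\cW_i\cap\Omega_i(q,p)|}{|\Omega_i(q,p)|},
\]
where a quotient with zero denominator is read as $0$.

\subsection{Non-overlapping intervals}

\begin{lem}\label{lem:pack}
If $q_1<p_1\le q_2<p_2\le\dots\le q_r<p_r$ are even times, then $\sum_{j=1}^r\theta(q_j,p_j)\le1$.
\end{lem}

\begin{proof}
Discard the intervals with $\theta=0$. Write $I_j=[q_j,p_j]$, and choose an index $i(j)$ attaining the maximum that defines $\theta(q_j,p_j)$. Put $\Omega^j=\Omega_{i(j)}(q_j,p_j)$.

Condition a uniform walk in $\Omega^j$ on its values at all times that are not interior to any $I_h$. Its restrictions to $I_1,\dots,I_r$ are then independent. The restriction to $I_j$ is a uniform bridge. For $h\ne j$, the restriction to $I_h$ is uniform among the walks that have given nonpositive even endpoint values and are negative at all interior times.

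Now let $Z_1,\dots,Z_r$ be independent uniform bridges on $I_1,\dots,I_r$. For each $j$ we build two random walks $W_j^+$ and $W_j^-$, which agree outside $I_j$. Each step uses fresh randomness.
\begin{enumerate}
\item Sample the values at the non-interior times with their law in $\Omega^j$, independently of all the bridges.
\item For each $h\neq j$, sample the restriction to $I_h$ conditionally on $Z_h$, using Lemma~\ref{lem:couple}, so that it is at most $-|Z_h|$.
\item On $I_j$, put $W_j^\pm=\pm Z_j$.
\end{enumerate}
Since the bridges are independent, each of $W_j^+$ and $W_j^-$ is uniform on $\Omega^j$.

We claim that any two of these $2r$ walks have sum at most $0$ at every time. The sum $W_j^++W_j^-$ vanishes on $I_j$ and is negative elsewhere. For $h\ne j$ and any choice of signs, $W_j^\pm+W_h^\pm$ is at most $0$ on $I_j\cup I_h$ by step (2), and both walks are negative elsewhere.

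By \eqref{eq:pos}, the $2r$ events $\{W_j^\pm\in\cW_{i(j)}\}$ are therefore pairwise disjoint. The two events with index $j$ each have probability $\theta(q_j,p_j)/2$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sim}}
For an even time $u$, let $\Lambda(u)$ be the largest value of $\sum_j\theta(q_j,p_j)$ over systems of intervals as in Lemma~\ref{lem:pack} that lie in $[0,u]$. The empty system is allowed. Then $\Lambda$ is nondecreasing, takes values in $[0,1]$, and satisfies
\[
\Lambda(p)\ge\Lambda(q)+\theta(q,p).
\]
For odd times $b$ with $0<b<N$, put $\lambda_b=\Lambda(b+1)-\Lambda(b-1)$, and put $\lambda_b=0$ at any other odd time. These numbers are nonnegative and sum to at most $1$. Increase one of them so that the sum is exactly $1$. We then have
\[
\theta(q,p)\le\sum_{q<b<p}\lambda_b .
\]

Fix an odd time $b$. A walk in $\Omega_i$ that is positive at $b$ lies in some $\Omega_i(q,p)$ with $q<b<p$. Conversely, reflecting the bridge shows that exactly half of each such class is positive at $b$. Hence
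\[
|\mathcal A_b(k_i,t_i)|=\frac12\sum_{(q,p):\ q<b<p}|\Omega_i(q,p)|.
\]
It follows that
\begin{align*}
|\cF_i|&\le\frac12\sum_{q<p}\theta(q,p)\,|\Omega_i(q,p)|\\
&\le\frac12\sum_b\lambda_b\sum_{(q,p):\ q<b<p}|\Omega_i(q,p)|
=\sum_b\lambda_b\,|\mathcal A_b(k_i,t_i)|,
\end{align*}
as required. \qed

\section{Unions that contain a star}\label{sec:star}

In this section, $N=n-1=2k+s-1$.

\subsection{Comparing windows}
For $0\le b\le N$ and $1\le t\le s+2$ with $b\equiv t\pmod2$, let $U(b,t)$ be the number of $S\in\binom{[N]}k$ with
\[
\frac{b+t}2-s\le|S\cap[b]|\le\frac{b+t}2-1 .
\]

\begin{lem}\label{lem:window}
We always have $U(b,t)\ge H(n,k)$.
\end{lem}

\begin{proof}
\emph{Case 1: $t=1$.} Write $b=2a+1$. If $a<k$, then $U(b,1)=H_a$. If $a\ge k$, then every $k$-set not counted by $U(b,1)$ has at least $k-a+s$ points among the $2(k-a)+s-2$ points of $[N]\setminus[b]$. These sets form an intersecting family. Theorem~\ref{thm:EKR} gives
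\[
U(b,1)\ge\binom Nk-\binom{N-1}{k-1}=H_0 .
\]

\emph{Case 2: $t=s+2$.} Counting points in $[N]\setminus[b]$ instead of $[b]$ gives $U(b,s+2)=U(N-b,1)$, so Case 1 applies.

\emph{Case 3: $2\le t\le s+1$.} We induct on $b$. If $b=0$, then $t/2-s\le0\le t/2-1$, so $U(0,t)=\binom Nk\ge H_0$.

Let $b\ge1$ and $c=(b+t)/2$. Let $n_x$ be the number of $k$-subsets of $[N]$ with exactly $x$ points in $[b-1]$. Let $\pi_x$ be $(k-x)/(N-b+1)$, truncated to $[0,1]$. Exactly $\pi_xn_x$ of those sets contain $b$, and $\pi_x$ is nonincreasing in $x$. Therefore
\begin{align*}
U(b,t)&=\pi_{c-s-1}\,n_{c-s-1}+\sum_{x=c-s}^{c-2}n_x+(1-\pi_{c-1})\,n_{c-1}\\
&\ge\pi_{c-1}\,U(b-1,t-1)+(1-\pi_{c-1})\,U(b-1,t+1).
\end{align*}
Both values of $U$ on the right are at least $H(n,k)$, by induction or by the first two cases.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:star}}
We may take $y=n$ and, after decreasing $t$ and $t'$ if necessary, $t+t'=s+3$. Then $1\le t\le s+2$. Let $\cR_0$ and $\cB_0$ consist of the members of $\cR$ and $\cB$ that avoid $y$.

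We first show that
\begin{equation}\label{eq:far}
|S\setminus T|\ge s+1\qquad\text{for all }S\in\cR_0,\ T\in\cB_0 .
\end{equation}
Otherwise $|S\cup T|\le k+s$, so some $(k-1)$-set $Z\subseteq[N]$ avoids both $S$ and $T$. Then $Z\cup\{y\}$ lies in neither $\cR$ nor $\cB$, contrary to hypothesis.

Let $\mathcal C=\{[N]\setminus T:T\in\cB_0\}$. Its members have size $k+s-1$. Any two of them share at least $N-2k+t'=2s+2-t$ points. By \eqref{eq:far}, each of them meets each member of $\cR_0$ in at least $s+1$ points, and $s+1$ is the mean of $t$ and $2s+2-t$. We apply Corollary~\ref{cor:weighted} to $\cR_0$ and $\mathcal C$, with
\[
(k_1,t_1)=(k,t),\qquad(k_2,t_2)=(k+s-1,\,2s+2-t).
\]
The numbers $t_1,t_2$ are positive and have the same parity. The conditions $N>2k_i-t_i$ hold because $s\ge1$ and $1\le t\le s+2$. So for some $b\equiv t\pmod 2$,
\[
|\cR_0|+|\cB_0|\le|\mathcal A_b(k_1,t_1)|+|\mathcal A_b(k_2,t_2)|.
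\]

The first term on the right counts the $k$-subsets of $[N]$ with at least $(b+t)/2$ points in $[b]$. After taking complements, the second counts those with at most $(b+t)/2-s-1$ points in $[b]$. The right side is thus $\binom Nk-U(b,t)$. Adding the star at $y$ and using Lemma~\ref{lem:window}, we obtain
\[
|\cR\cup\cB|\le\binom nk-U(b,t)\le\binom nk-H(n,k).
\]
This proves the theorem. \qed

\subsection{Proof of Corollary~\ref{cor:simple}}
It suffices to show that $\cB_0$ is $(s+2)$-intersecting. Suppose that $T,T'\in\cB_0$ satisfy $|T\cap T'|\le s+1$. Their complements in $[N]$ have at least $k-1$ points each, and at least $2k-2$ points together. So there are disjoint $(k-1)$-sets $Z\subseteq[N]\setminus T$ and $Z'\subseteq[N]\setminus T'$. Neither $Z\cup\{y\}$ nor $Z'\cup\{y\}$ can lie in $\cB$, so both lie in $\cR$. They meet only in $y$, a contradiction. \qed

\section{Unions with a majority}\label{sec:maj}

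We now prove Theorem~\ref{thm:majority}. A majority on $2a+1$ points is empty when $a\ge k$. We may therefore assume that $\cR$ is the full majority on $[2a+1]$ for some $a<k$, and that $\cB$ is disjoint from $\cR$.

Shift $\cB$ towards the larger elements of $[n]$. No such shift increases the number of points of a set in $[2a+1]$. Hence $\cB$ stays disjoint from $\cR$, and the number of uncovered sets does not change.

For a $k$-set $T$, let $h_T(u)=2|T\cap[u]|-u$. This is a walk from $0$ to $-s$. Lemma~\ref{lem:prefix}, applied in the reversed order, gives
\begin{equation}\label{eq:neg}
\min_u\big(h_T(u)+h_{T'}(u)\big)<-2s\qquad\text{for all }T,T'\in\cB .
\end{equation}
Let $\mathcal U$ be the family of $k$-sets $T$ with $n\notin T$ and $-2s<h_T(2a+1)<0$. It has $H_a$ members and is disjoint from $\cR$.

Take $T\in\mathcal U\cap\cB$. By \eqref{eq:neg}, the walk $h_T$ goes below $-s$, so its first visit to $-s$ occurs before time $n$. Reflect the part after that visit in the level $-s$. The result is the walk of a $k$-set $T^*$, and the map $T\mapsto T^*$ is injective. The last step is reversed, so $n\in T^*$.

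We have $h_T+h_{T^*}\ge-2s$ everywhere, and so $T^*\notin\cB$ by \eqref{eq:neg}. Also, $h_{T^*}(2a+1)$ is either $h_T(2a+1)$ or $-2s-h_T(2a+1)$. Both are negative, so $T^*\notin\cR$.

Thus the sets in $\mathcal U\setminus\cB$ are uncovered, and so are the sets $T^*$ for $T\in\mathcal U\cap\cB$. The former avoid $n$ and the latter contain it. At least $H_a\ge H(n,k)$ sets are therefore uncovered. \qed

\end{document}
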